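\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CS}{\mathbb{C}^{*}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\title{Monodromic mixed Hodge modules as quotients\\ of exterior products}
\author{Claude}
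\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of T.~Saito: the Hodge filtration of a monodromic mixed Hodge module on $X\times\CC$ splits along the generalized eigenspaces of $t\partial_t$, and such modules are classified by their nearby and vanishing cycles. Both follow from one observation. By adjunction, every monodromic mixed Hodge module on $X\times\CS$ is a quotient of the exterior product of a mixed Hodge module on $X$ with an explicit variation on $\CS$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a smooth complex algebraic variety $X$. Write $t$ for the coordinate on $\CC$, and put $\theta=t\partial_t$. A mixed Hodge module $\calM$ on $X\times\CC$ is called monodromic when its underlying $D$-module $M$ has the form
\[
M=\bigoplus_{\beta\in\QQ}M^\beta,\qquad M^\beta:=\bigcup_{l\geq0}\Ker(\theta-\beta)^l .
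\]
Brylinski~\cite{Bry} proved that the Fourier--Laplace transform of such an $M$ is regular. In order to put a Hodge module structure on the transform, T.~Saito~\cite{SaiMon} established the two theorems below.

\begin{thm}[see Theorem~\ref{main1}]\label{intro1}
If $\calM$ is a monodromic mixed Hodge module on $X\times\CC$, then
\[
F_pM=\bigoplus_{\beta\in\QQ}\,(F_pM\cap M^\beta)\qquad(p\in\ZZ).
\]
\end{thm}

The second theorem involves the category $\mathscr G(X)$ of gluing data $((\calA,T_s,N),\calB,c,v)$. Here $\calA$ and $\calB$ are mixed Hodge modules on $X$, and
\[
T_s\colon\calA\to\calA,\qquad N\colon\calA\to\calA(-1),\qquad c\colon\calA_0\to\calB,\qquad v\colon\calB\to\calA_0(-1)
\]
are morphisms, where $\calA_0:=\Ker(T_s-1)$. They are subject to three conditions:
\begin{enumerate}
\item[(i)] $T_sN=NT_s$;
\item[(ii)] $T_s$ is an automorphism of finite order;
\item[(iii)] $vc=-N$ on $\calA_0$.
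\end{enumerate}
A morphism in $\mathscr G(X)$ is a pair of morphisms compatible with these four maps. In \cite{SaiMon}, condition (ii) is phrased as the decomposition of the $D$-module of $\calA$ into eigenspaces of $T_s$ for roots of unity. By coherence the two forms are equivalent.

\begin{thm}[see Theorem~\ref{main2}]\label{intro2}
Nearby and vanishing cycles along $t=0$ give an equivalence from the category $\MHM_{\mon}(X\times\CC)$ of monodromic mixed Hodge modules to $\mathscr G(X)$.
\end{thm}

The proof of Theorem~\ref{intro1} in \cite{SaiMon} treats in turn smooth pure, pure, smooth mixed and general modules. It relies on Deligne's decomposition of polarizable variations, on rigidity theorems, and on an induction on the dimension of the support. Theorem~\ref{intro2} takes a second induction, with Beilinson's maximal extension functor. Chen--Dirks~\cite{CD} and T.~Saito~\cite{SaiIrr} extended Theorem~\ref{intro1} to vector bundles, both starting from the rank one case. M.~Saito~\cite[Section~4]{TS}, in a manuscript whose first version dates from 1990, studied monodromic mixed Hodge modules in the analytic setting and described them by the operators $T_s$ and $N$ (see also \cite[Section~2]{BBDJS}). His treatment goes through Verdier specialization, and uses the fact that a polarizable variation on $\CS$ has semisimple monodromy and a flat Hodge filtration.

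The proof given here needs none of these steps. Let $b$ be a polynomial that kills $\theta$ on $\bigoplus_{-1<\alpha\leq0}M^\alpha$ and has all its roots in $(-1,0]$. For a suitable such $b$, the $D$-module $L=D_{\CS}/D_{\CS}b(\theta)$ underlies an explicit variation of mixed Hodge structure. Over $X\times\CS$ there is a surjective evaluation map
\begin{equation}\label{eval}
\Hom_{D_{\CS}}(L,M)\boxtimes L\longrightarrow M .
\end{equation}
This map is the counit of an adjunction, so it is automatically a morphism of mixed Hodge modules (Proposition~\ref{key}). The Hodge filtration of its source is visibly decomposed, and strictness carries the decomposition over to $M$. The same surjection shows that the nearby cycle functor is full, which is the main point of Theorem~\ref{intro2}. The Hodge-theoretic input consists of general properties of mixed Hodge modules from \cite{HM88} and \cite{MHM}, stated below as (H1)--(H5). Theorem~\ref{intro1} uses only the first three, and its proof also covers vector bundles of any rank (Remark~\ref{more}).

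The individual ingredients are known. Computing nearby cycles by tensoring with Jordan blocks is due to Beilinson~\cite{Bei}. Variations like $L$ occur in \cite{SaiMon} and \cite[Section~3]{TS}, and in the unipotent case they are the truncated group rings of Hain--Zucker~\cite{HZ}. A map of $D$-modules like (\ref{eval}) is used in \cite{SaiMon} to prove regularity, and the inverse functor there is a cokernel of exterior products, as ours will be. The description of nearby cycles as a direct image has a topological form in \cite[(2.2)]{TS}, and related adjunctions are used for motives in \cite{DS}. Our contribution is to derive both theorems directly from the Hodge-theoretic lift of (\ref{eval}). The comparison with \cite{TS} made above concerns the tools used and is not a line-by-line one.

\section{Monodromic $D$-modules}

All $D$-modules are algebraic quasi-coherent left modules. Since $X\times\CC$ and $X\times\CS$ are affine over $X$, we do not distinguish a module on either of them from its sheaf-theoretic direct image on $X$. The material of this section is elementary and well known (cf.\ \cite{Bry}, \cite{SaiMon}).

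\begin{defi}
A $D$-module $M$ on $X\times\CC$ or $X\times\CS$ is \emph{monodromic} if, locally on $X$, every section is killed by a nonzero polynomial in $\theta$ with rational roots. By the Chinese remainder theorem this means that $M=\bigoplus_{\beta\in\QQ}M^\beta$. A subsheaf of $M$ is \emph{graded} if it is the sum of its intersections with the $M^\beta$.
\end{defi}

For this grading, $D_X$, $t$ and $\partial_t$ have degrees $0$, $1$ and $-1$. The operator $N$ that acts on $M^\beta$ as $\theta-\beta$ is $D$-linear. Morphisms of monodromic modules preserve the grading and commute with $N$, and subquotients of monodromic modules are monodromic. We put
\[
\psi M:=\bigoplus_{-1<\alpha\leq0}M^\alpha .
\]
If $M$ lives on $X\times\CS$, then $t$ is invertible, and therefore
\begin{equation}\label{gen}
M=\bigoplus_{k\in\ZZ}t^k\,\psi M .
\end{equation}
For positive integers $m$ and $r$, we say that $M$ has \emph{level $(m,r)$} if $M^\beta=0$ for $\beta\notin\frac1m\ZZ$ and $N^r=0$.

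\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] Finitely many coherent monodromic $D$-modules have a common level.
\item[(ii)] The Kashiwara--Malgrange filtration along $t=0$ of a coherent monodromic $D$-module on $X\times\CC$ is $V^\gamma M=\bigoplus_{\beta\geq\gamma}M^\beta$.
\item[(iii)] A $D$-module on $X\times\CC$ is monodromic exactly when its restriction to $X\times\CS$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Using a finite affine cover, we reduce to affine $X$. A coherent monodromic module then has finitely many generators $x_i\in M^{\beta_i}$.

(i) Take $m$ and $r$ such that $m\beta_i\in\ZZ$ and $N^rx_i=0$ for all the generators.

(ii) Let $V^kD$ be the span of the operators of degree at least $k$. Then
\[
\bigoplus_{\beta\geq\gamma}M^\beta=\sum_iV^{\lceil\gamma-\beta_i\rceil}D\cdot x_i .
\]
So this is a good $V$-filtration, and $\theta-\gamma$ is nilpotent on its $\gamma$-th graded piece $M^\gamma$. These properties characterize the Kashiwara--Malgrange filtration.

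(iii) Inverting $t$ preserves monodromicity. Conversely, if $g(\theta)x$ vanishes on $X\times\CS$, then $t^lg(\theta)x=0$ for some $l$. Applying $\partial_t^l$ gives $(\theta+1)\cdots(\theta+l)g(\theta)x=0$.
\end{proof}

\section{The Hodge filtration of a monodromic mixed Hodge module}

\subsection{The statement and the tools}

Mixed Hodge modules are algebraic, graded polarizable and defined over $\QQ$. They are denoted by calligraphic letters, and their $D$-modules by the corresponding roman letters. Hodge filtrations are increasing, so that $F_p=F^{-p}$ for a variation. The goal of this section is the following theorem.

\begin{thm}\label{main1}
For a monodromic mixed Hodge module $\calM$ on $X\times\CC$ or $X\times\CS$, every $F_pM$ is graded.
\end{thm}

Let $p_1$ and $p_2$ be the projections of $X\times\CS$ to its factors. We use three general facts.

\begin{enumerate}
\item[(H1)] Mixed Hodge modules form an abelian category. The functor $\calM\mapsto M$ is exact and faithful, and morphisms are strict for $F$ and for $W$ \cite[5.1.14]{HM88}.

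\item[(H2)] An admissible graded polarizable variation of mixed Hodge structure $\calL$ on $\CS$ defines a mixed Hodge module $\calL[1]$, with the same $F$ and with weights raised by one \cite[3.27]{MHM}. An exterior product of mixed Hodge modules, with the tensor product filtrations, is a mixed Hodge module \cite[2.17, 4.2]{MHM}.

\item[(H3)] The categories $D^b\MHM$ carry tensor products and adjoint functors $(f^*,f_*)$. These lift the operations on constructible complexes, and hence those on regular holonomic $D$-modules \cite[Theorem~0.1, 4.3, 4.4]{MHM}.
\end{enumerate}

We spell out the two cases of (H3) that we need. First, for $\calL$ as in (H2), the functor $-\otimes p_2^*\calL$ preserves $\MHM(X\times\CS)$, because tensoring with a local system preserves perversity. On $D$-modules it is $-\otimes_{\CC[t^{\pm1}]}L$.

Second, let $\calM'$ be any mixed Hodge module on $X\times\CS$. The complex underlying $p_{1*}\calM'$ is $\partial_t\colon M'\to M'$, in degrees $-1$ and $0$. So $\calA:=H^{-1}p_{1*}\calM'$ is a mixed Hodge module with $A=\Ker\partial_t$. The truncation morphism $\calA[1]\to p_{1*}\calM'$ is adjoint to a morphism
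\begin{equation}\label{counit}
p_1^*\calA[1]\longrightarrow\calM',
\end{equation}
which on $D$-modules is the multiplication map $\Ker\partial_t\otimes_\CC\CC[t^{\pm1}]\to M'$.

The plan is to write down one variation $\calL$, and then to apply (\ref{counit}) to $\calM\otimes p_2^*\calL^\vee$, where $\calL^\vee$ is the dual variation.

\subsection{The variation $\calL$}\label{secL}

Fix positive integers $m$ and $r$. Put $I=(-1,0]\cap\frac1m\ZZ$ and
\[
b(s)=\prod_{\alpha\in I}(s-\alpha)^r,\qquad H=\CC[s]/(b)=\prod_{\alpha\in I}H_\alpha,\qquad H_\alpha=\CC[s]/(s-\alpha)^r .
\]
Let $T_s,N\in H$ be the elements with components $e(\alpha):=\exp(-\tpi\,\alpha)$ and $s-\alpha$ respectively. As $e(\alpha)$ runs once through the $m$-th roots of unity, we have $H=\CC[T_s,N]/(T_s^m-1,N^r)$. We make $H$ into a mixed Hodge structure $\calH$ by declaring the basis vector
\[
T_s^j(\tpi\,N)^k\qquad(0\leq j<m,\ 0\leq k<r)
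\]
to be rational of type $(-k,-k)$. Thus $H_\QQ=\QQ[T_s,\tpi\,N]$ and $\calH\simeq\bigoplus_{j,k}\QQ(k)$. The filtrations $F$ and $W$ are stable under $T_s$, so they are compatible with the decomposition into the $H_\alpha$. Moreover,
\begin{equation}\label{shift}
NF_pH\subset F_{p+1}H,\qquad NW_lH\subset W_{l-2}H .
\end{equation}

Now consider the connection
\[
L:=D_{\CS}/D_{\CS}b(\theta)=\CC[t^{\pm1}]\otimes H,\qquad\theta(t^k\otimes h)=t^k\otimes(s+k)h .
\]
It is monodromic, with $L^{\alpha+k}=t^k\otimes H_\alpha$ and $\psi L=H$. We give it the graded filtrations
\[
F_pL=\CC[t^{\pm1}]\otimes F_pH,\qquad W_lL=\CC[t^{\pm1}]\otimes W_lH .
\]
Its multivalued flat sections are $\exp(-s\log t)h$ for $h\in H$. The monodromy multiplies $h$ by $T_s\exp(-\tpi\,N)$, which is a unit of $H_\QQ$. So the sections with $h\in H_\QQ$ form a $\QQ$-local system $L_\QQ$.

\begin{lem}\label{var}
The tuple $\calL=(L,F,L_\QQ,W)$ is an admissible graded polarizable variation of mixed Hodge structure on $\CS$.
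\end{lem}

\begin{proof}
Each $W_lH$ is an ideal defined over $\QQ$, so $W_lL$ is flat and rational. Griffiths transversality follows from (\ref{shift}). The quotient $\mathrm{gr}^W_{-2k}L$ has type $(-k,-k)$ and finite monodromy, so an invariant positive definite form polarizes it. The odd graded pieces vanish.

For admissibility, pull back by $t=z^m$ and trivialize the bundle by the sections $z^{-m\alpha}\otimes h$, $h\in H_\alpha$. The connection becomes $d+mN\,dz/z$, and $F$ and $W$ are constant. Hence both filtrations extend, with locally free bigraded pieces, to the canonical extension over $\mathbb P^1$. By (\ref{shift}), $W$ is its own relative monodromy filtration at $0$ and at $\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{main1}}

\begin{prop}\label{key}
Let $\calM$ be a monodromic mixed Hodge module of level $(m,r)$ on $X\times\CS$. There are a mixed Hodge module $\calA$ on $X$ with $A=\psi M$ and an epimorphism of mixed Hodge modules
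\[
\varepsilon\colon\calA\boxtimes\calL[1]\longrightarrow\calM
\]
such that $\varepsilon(x\otimes[P])=Px$ for $x\in\psi M$ and $P\in D_{\CS}$.
\end{prop}

\begin{proof}
Put $\calM'=\calM\otimes p_2^*\calL^\vee$ and $\calA=H^{-1}p_{1*}\calM'$. Then $M'=\Hom_{\CC[t^{\pm1}]}(L,M)$, on which $\partial_t$ acts by $\varphi\mapsto\partial_t\circ\varphi-\varphi\circ\partial_t$. Therefore
\[
A=\Hom_{D_{\CS}}(L,M)\simeq\Ker\bigl(b(\theta)\colon M\to M\bigr)=\psi M .
\]
The middle isomorphism is $\varphi\mapsto\varphi([1])$. The last equality holds because $b(\theta)$ is zero on $M^\beta$ for $\beta\in I$ and bijective on every other $M^\beta$.

Tensor (\ref{counit}) with $p_2^*\calL$, and compose with the pairing of $\calL^\vee$ with $\calL$. This gives
\[
\varepsilon\colon\calA\boxtimes\calL[1]=p_1^*\calA[1]\otimes p_2^*\calL\longrightarrow\calM\otimes p_2^*(\calL^\vee\otimes\calL)\longrightarrow\calM .
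\]
On $D$-modules, $\varepsilon$ sends $\varphi\otimes[P]$ to $\varphi([P])=P\varphi([1])$. It is surjective by (\ref{gen}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
\textit{Step 1.} Suppose that $\calM$ lives on $X\times\CS$. Choose a level by Lemma~\ref{basic}(i), and take $\varepsilon$ as in Proposition~\ref{key}. By strictness,
\[
F_pM=\sum_i\varepsilon(F_iA\otimes F_{p-i}L).
\]
Each $F_{p-i}L$ is graded, and $\varepsilon(A\otimes L^\beta)\subset M^\beta$. Hence $F_pM$ is graded.

\textit{Step 2.} Suppose that $\calM$ lives on $X\times\CC_t$. We may take $X$ affine. The exterior product of $\calM$ with the constant Hodge module on $\CS_\lambda$ has $D$-module $M[\lambda^{\pm1}]$ and Hodge filtration $(F_pM)[\lambda^{\pm1}]$. As in the deformation to the normal cone, we pass from the coordinates $(t,\lambda)$ to $(u,\lambda)$, where $u=t/\lambda$. The Euler vector field of the last factor of $(X\times\CC_u)\times\CS_\lambda$ is then $t\partial_t+\lambda\partial_\lambda$ in the old coordinates. So $M[\lambda^{\pm1}]$ is monodromic over the base $X\times\CC_u$, and $M^\beta\lambda^k$ lies in degree $\beta+k$.

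Let $x=\sum_\beta x^\beta\in F_pM$, with $x^\beta\in M^\beta$. Step~1, applied over the base $X\times\CC_u$, shows that each $x^\beta$ lies in $(F_pM)[\lambda^{\pm1}]\cap M=F_pM$.
\end{proof}

\begin{rem}\label{more}
Step~2 applies without change to $X\times\CC^n$, with $\theta=\sum t_i\partial_{t_i}$ and $u_i=t_i/\lambda$. Since the assertion is local on $X$, this proves the theorem for all vector bundles, as in \cite{CD} and \cite{SaiIrr}.

Running the two steps with $W$ in place of $F$ carries the inclusion $NW_lL\subset W_{l-2}L$ over to $NW_lM\subset W_{l-2}M$. In particular $N=0$ when $\calM$ is pure. Thus the semisimplicity of the monodromy in the pure case is a consequence of the argument.
\end{rem}

\section{The classification of monodromic mixed Hodge modules}

\subsection{The statement and the tools}

We follow the signs of \cite{SaiMon}: $\mathrm{can}=-\partial_t$ and $\mathrm{var}=t$, so that $\mathrm{var}\circ\mathrm{can}=-N$.

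\begin{thm}\label{main2}
The functor
\[
\MHM_{\mon}(X\times\CC)\longrightarrow\mathscr G(X),\qquad\calM\longmapsto((\psi_t\calM,T_s,N),\phi_{t,1}\calM,\mathrm{can},\mathrm{var})
\]
is an equivalence of categories.
\end{thm}

Besides (H1)--(H3), we use the definition of nearby cycles and the gluing theorem.

\begin{enumerate}
\item[(H4)] The exact functor $\psi_t\colon\MHM(X\times\CS)\to\MHM(X)$ can be computed from any extension to $X\times\CC$, for instance the direct image. The $D$-module of $\psi_t\calM$ is $\bigoplus_{-1<\alpha\leq0}\mathrm{gr}_V^\alpha M$. On the summand $\mathrm{gr}_V^\alpha M$, the Hodge filtration is induced by $F_\bullet M$, and $T_s=e(\alpha)$, $N=\theta-\alpha$. The $\QQ$-structure is the perverse nearby cycle sheaf. The weight filtration is the monodromy filtration of $N$ relative to $\psi_tW_{\bullet+1}M$. See \cite[3.2, 3.4]{HM88} and \cite[2.2, 2.3]{MHM}.

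\item[(H5)] The functor $\calM\mapsto(\calM|_{X\times\CS},\phi_{t,1}\calM,\mathrm{can},\mathrm{var})$ is an equivalence from $\MHM(X\times\CC)$ to the category of tuples $(\calM^\circ,\calB,c,v)$. Here $\calM^\circ\in\MHM(X\times\CS)$ and $\calB\in\MHM(X)$, and the morphisms $c\colon\psi_{t,1}\calM^\circ\to\calB$ and $v\colon\calB\to\psi_{t,1}\calM^\circ(-1)$ satisfy $vc=-N$ \cite[2.28, 4.2]{MHM}.
\end{enumerate}

Let $\mathscr G'(X)$ be the abelian category of triples $(\calA,T_s,N)$ satisfying conditions (i) and (ii) of the introduction. In any such triple $N$ is nilpotent, because it lowers weights. In view of (H5), the task is to prove the following.

\begin{prop}\label{open}
The functor $\psi_t\colon\MHM_{\mon}(X\times\CS)\to\mathscr G'(X)$ is an equivalence.
\end{prop}

\subsection{The nearby cycles of an exterior product}

By Lemma~\ref{basic}(ii), the $D$-module of $\psi_t\calM$ is $\psi M$ whenever $\calM$ is monodromic.

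\begin{lem}\label{near}
\begin{enumerate}
\item[(i)] For any $\calA\in\MHM(X)$ we have $\psi_t(\calA\boxtimes\calL[1])=\calA\otimes\calH$, where $T_s$ and $N$ act by multiplication on $\calH$.
\item[(ii)] The mixed Hodge module $\calA$ of Proposition~\ref{key} is $\psi_t\calM$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We read off the data from (H4). The $D$-module is $A\otimes\psi L=A\otimes H$, with the stated $T_s$ and $N$. The filtrations induced on it by $F_\bullet$ and $W_{\bullet+1}$ are the tensor product filtrations. By (\ref{shift}), $N$ lowers the second one by two, so that filtration is its own relative monodromy filtration. The $\QQ$-structure is that of $\calA$ tensored with the space of multivalued sections of $L_\QQ$. The comparison isomorphism $\exp(-s\log t)h\mapsto h$ identifies this space with $H_\QQ$.

(ii) The element $1\in H$ is rational of type $(0,0)$. So we have morphisms of mixed Hodge modules
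\[
\calA\xrightarrow{\ x\mapsto x\otimes1\ }\calA\otimes\calH\xrightarrow{\ \psi_t\varepsilon\ }\psi_t\calM .
\]
Their composite is the identity on $\psi M$. It is therefore an isomorphism by (H1).
\end{proof}

\subsection{The proof of Theorem~\ref{main2}}

\begin{proof}[Proof of Proposition~\ref{open}]
The functor is exact, and it is faithful by (\ref{gen}).

\textit{Fullness.} Let $f\colon\psi_t\calM_1\to\psi_t\calM_2$ be a morphism in $\mathscr G'(X)$. It commutes with $T_s$, so it maps $M_1^\alpha$ to $M_2^\alpha$. It also commutes with $N$, and hence with $\theta$. By (\ref{gen}), it extends to a $D$-linear map $\tilde f\colon M_1\to M_2$, given by $t^kx\mapsto t^kf(x)$.

Choose a common level. Proposition~\ref{key} and Lemma~\ref{near}(ii) give epimorphisms $\varepsilon_i\colon\psi_t\calM_i\boxtimes\calL[1]\to\calM_i$. The morphism of mixed Hodge modules $g=\varepsilon_2\circ(f\boxtimes1)$ satisfies
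\[
g(x\otimes[P])=Pf(x)=\tilde f(Px)=\tilde f\bigl(\varepsilon_1(x\otimes[P])\bigr).
\]
So $g$ vanishes on $\Ker\varepsilon_1$, and it descends to a morphism $\calM_1\to\calM_2$ with underlying map $\tilde f$. The functor $\psi_t$ sends this morphism to $f$.

\textit{Essential surjectivity.} Let $(\calA,T_s,N)\in\mathscr G'(X)$, and choose $m$ and $r$ with $T_s^m=1$ and $N^r=0$. The morphisms $T_s^jN^k\colon\calA(k)\to\calA$ together define an epimorphism
\[
\calA\otimes\calH\simeq\bigoplus_{j,k}\calA(k)\longrightarrow\calA,\qquad x\otimes T_s^jN^k\longmapsto T_s^jN^kx .
\]
It is a morphism in $\mathscr G'(X)$ when $T_s$ and $N$ act on the source through $\calH$. Its kernel $\calA'$ again satisfies $T_s^m=1$ and $N^r=0$. The same construction for $\calA'$ yields an exact sequence
\[
\calA'\otimes\calH\longrightarrow\calA\otimes\calH\longrightarrow\calA\longrightarrow0
\]
in $\mathscr G'(X)$. By Lemma~\ref{near}(i) and fullness, the first arrow is $\psi_t\delta$ for a morphism
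\[
\delta\colon\calA'\boxtimes\calL[1]\longrightarrow\calA\boxtimes\calL[1].
\]
Then $\Coker\delta$ is monodromic, and exactness gives $\psi_t\Coker\delta\simeq(\calA,T_s,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By (H5) and Lemma~\ref{basic}(iii), the category $\MHM_{\mon}(X\times\CC)$ is equivalent to the category of tuples $(\calM^\circ,\calB,c,v)$ in which $\calM^\circ$ is monodromic. We have $\psi_{t,1}\calM^\circ=\Ker(T_s-1)$. So, by Proposition~\ref{open}, replacing $\calM^\circ$ with $(\psi_t\calM^\circ,T_s,N)$ is an equivalence from this category to $\mathscr G(X)$. The composite of the two equivalences is the functor in the theorem.
\end{proof}

\footnotesize
\begin{thebibliography}{BBDJS15}

\bibitem[Bei87]{Bei}
A.~Beilinson, \emph{How to glue perverse sheaves}, in $K$-theory, arithmetic and geometry, Lecture Notes in Math.\ 1289, Springer, 1987, 42--51.

\bibitem[BBDJS15]{BBDJS}
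C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce and B.~Szendr\H{o}i, \emph{Symmetries and stabilization for sheaves of vanishing cycles}, J.~Singul.\ 11 (2015), 85--151.

\bibitem[Bry86]{Bry}
J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem[CD23]{CD}
Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math.\ 29 (2023); arXiv:2111.04622.

\bibitem[DS26]{DS}
P.~Descombes and J.~Scholbach, \emph{The motivic Thom--Sebastiani theorem}, arXiv:2612.38752.

\bibitem[HZ87]{HZ}
R.~Hain and S.~Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent.\ Math.\ 88 (1987), 83--124.

\bibitem[MSa88]{HM88}
M.~Saito, \emph{Modules de Hodge polarisables}, Publ.\ RIMS 24 (1988), 849--995.

\bibitem[MSa90]{MHM}
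M.~Saito, \emph{Mixed Hodge modules}, Publ.\ RIMS 26 (1990), 221--333.

\bibitem[MSa26]{TS}
M.~Saito, \emph{Thom--Sebastiani theorem for Hodge modules}, arXiv:2605.05782.

\bibitem[TSa22]{SaiMon}
T.~Saito, \emph{A description of monodromic mixed Hodge modules}, J.~Reine Angew.\ Math.\ 786 (2022), 107--153; arXiv:2012.14671.

\bibitem[TSa24]{SaiIrr}
T.~Saito, \emph{The Hodge filtration of a monodromic mixed Hodge module and the irregular Hodge filtration}, Ann.\ Inst.\ Fourier 74 (2024), 1603--1670.

\end{thebibliography}
\end{document}
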